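# Partial phase-locking and the pathwise critical coupling strength for the Kuramoto chain with random frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ Kuramoto oscillators coupled along a chain, with independent random natural frequencies and coupling strength of order $\sqrt N$. This is the scale on which the chain passes from many frequency clusters to one, and we determine the long-time behavior on it. With probability tending to one, every solution whose neighboring phases initially differ by at most $\gamma<\pi/2$ splits into phase-locked clusters that are exactly the plateaus of the total variation regularization of the frequency vector. The cluster frequencies agree with the plateau values to leading order. Their scaling limit is the derivative of the taut string of a Brownian bridge. We also prove that, with probability tending to one, the pathwise critical coupling strength of Ha and Ryoo equals the threshold for the existence of a locked state. These results hold on the whole time axis at fixed large $N$.

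## 1. Introduction

The aim of this paper is to describe what a large disordered system of Kuramoto oscillators does, for all time, when the coupling is too weak to lock it completely. In the models going back to Winfree [Wi] and Kuramoto [Ku], simulations show a familiar progression as the coupling grows. Oscillators gather in groups with a common mean frequency, the groups merge, and finally one locked state remains. The last stage concerns equilibria, and much is known about it [DB].

Ha and Ryoo [HR] asked for a rigorous account of the earlier stage at finite $N$. They wanted to know which oscillators lock and which drift, and what is the least coupling at which a given solution locks completely. For all-to-all coupling they found sufficient conditions. We give sharp answers for another classical geometry, the chain [CHR, EK, SSK, SM]:
$$
\dot\theta_j=\nu_j+\kappa\big[\sin(\theta_{j+1}-\theta_j)+\sin(\theta_{j-1}-\theta_j)\big],\qquad \theta_j(0)=\theta_j^0,\qquad 1\le j\le N. \tag{1.1}
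$$
Terms involving $\theta_0$ or $\theta_{N+1}$ are omitted, and phases are real-valued. We write
$$
\Theta=(\theta_1,\dots,\theta_N),\qquad \Omega=(\nu_1,\dots,\nu_N),\qquad \bar\nu=\frac1N\sum_j\nu_j,\qquad S_j=\sum_{i\le j}(\nu_i-\bar\nu).
$$
For a fixed $\gamma\in[0,\pi/2)$, we consider initial data in
$$
\mathcal U_\gamma=\{\Theta^0:\ \cos(\theta^0_{j+1}-\theta^0_j)\ge\cos\gamma\ \text{ for all } j\}.
$$
This set contains the in-phase state. For $\gamma>0$ and large $N$ it also contains configurations winding many times around the circle.

For random frequencies, locked states first appear when $\kappa$ is of order $\sqrt N$ [SM]. Three questions arise on this scale.

- (Q1): Below the threshold, which oscillators lock to each other?
- (Q2): At what frequencies do the clusters rotate?
- (Q3): Does the flow lock as soon as a locked state exists?

Our contribution has three parts. First, we answer (Q1) and (Q2) by a convex variational principle. Let
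$$
\omega^*=\operatorname*{argmin}_{\omega\in\mathbb R^N}\ \Big\{\frac12\sum_{j=1}^N(\omega_j-\nu_j)^2+\kappa\sum_{j=1}^{N-1}|\omega_{j+1}-\omega_j|\Big\}. \tag{1.2}
$$
With high probability, the clusters are exactly the intervals on which $\omega^*$ is constant, and they rotate at the frequencies $\omega^*_j+o(N^{-1/2})$ (Theorem 3.1).

Second, we identify the limiting law of the frequency profile as the derivative of a Brownian taut string (Corollary 3.1).

Third, we answer (Q3) affirmatively. With high probability the two critical coupling strengths of [HR] are equal (Theorem 3.2).

The main obstacle is that (1.1) is not order preserving. A phase difference with negative cosine obeys a backward diffusion. It can remain in that unstable range for a long time and then disturb its neighbors, and over infinite time such disturbances could accumulate. We prove that they do not, and that only a bounded number of phase differences ever enter the unstable range. Our barriers are Lipschitz minorants, studied for Brownian paths in [AE]. Our entropies are of the type introduced for forward-backward diffusion in [NP, Pl] (see [HH] for lattices). They are combined in an iteration over levels in the spirit of De Giorgi.

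Section 2 fixes terminology and reviews earlier work, and Section 3 states the results. Section 4 studies a single phase slip. Section 5 confines the slips and proves a deterministic form of the main theorem. Section 6 treats random frequencies, and Section 7 summarizes. Appendix A proves Lemma 5.2, the central estimate of Section 5.

## 2. Preliminaries

**Definition 2.1.** Let $\Theta(t)$ solve (1.1). The *bond* $j$ joins oscillators $j$ and $j+1$.

1. The bond $j$ is *locked* if $\theta_{j+1}-\theta_j$ is bounded on $[0,\infty)$. A *cluster* is a maximal set of consecutive oscillators joined by locked bonds.
2. The solution exhibits *complete phase-locking* if all phase differences converge. It is a *phase-locked state* if they are constant.

**Definition 2.2** ([HR]). The *critical coupling strength* $\kappa_c(\Omega,N)$ is the infimum of those $\kappa_*$ such that a phase-locked state exists for all $\kappa>\kappa_*$. The *pathwise critical coupling strength* $\kappa_{pc}(\Theta^0,\Omega,N)$ is the infimum of those $\kappa_*$ such that the solution starting at $\Theta^0$ exhibits complete phase-locking for all $\kappa>\kappa_*$.

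### 2.1. Bond variables

Set $x_j=\theta_{j+1}-\theta_j$ for $1\le j<N$, and $x_0=x_N=0$. For $0\le j\le N$ define
$$
b_j=S_j/\kappa,\qquad u_j=b_j+\sin x_j .
$$
Then $u_0=u_N=0$. With $\Delta u_j=u_{j+1}-2u_j+u_{j-1}$, system (1.1) gives
$$
\dot\theta_j=\bar\nu+\kappa(u_j-u_{j-1}),\qquad \dot x_j=\kappa\,\Delta u_j . \tag{2.1}
$$
The equation for $x$ is invariant under $(x,b)\mapsto(-x,-b)$, which we refer to as *symmetry*. Phase-locked states correspond to $u\equiv0$. Hence
$$
\kappa_c=\max_j|S_j|\le\kappa_{pc}. \tag{2.2}
$$

### 2.2. The taut string

Put $w_j=\kappa^{-1}\sum_{i\le j}(\omega_i^*-\bar\nu)$, so that $\omega_j^*=\bar\nu+\kappa(w_j-w_{j-1})$. The optimality conditions for (1.2) are
$$
w_0=w_N=0,\qquad |w_j-b_j|\le1,\qquad \Delta w_j>0\Rightarrow w_j=b_j+1,\qquad \Delta w_j<0\Rightarrow w_j=b_j-1 . \tag{2.3}
$$
These are also the optimality conditions for minimizing $\sum(w_{j+1}-w_j)^2$ in the tube $|w-b|\le1$ with zero end values. For this reason $w$ is called the *taut string*. This description of total variation regularization [ROF] is standard in statistics [MG, DK]. An index with $\Delta w_j\ne0$ is a *knot*. If $\kappa\ge\kappa_c$, then $w\equiv0$.

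### 2.3. Previous results

**Example 2.1.** Let $N=2$ and $D=\nu_2-\nu_1>2\kappa$. Then $\dot x_1=D-2\kappa\sin x_1$, so the mean frequency gap is $\sqrt{D^2-4\kappa^2}$. The principle (1.2) predicts $D-2\kappa$. Thus (1.2) is not an identity for the sine coupling. It emerges only for long chains.

For the complete graph with the usual normalization, Ha and Ryoo proved
$$
\kappa_{pc}\le1.6\,R_0^{-2}\max_{i,j}|\nu_i-\nu_j|,
$$
where $R_0>0$ is the initial order parameter. They also gave sufficient conditions for a majority to lock. Further sufficient conditions for partial locking appear in [BW]. Much recent work concerns the existence of locked states [GGA] or identical oscillators on networks [ABK, CGM].

For the random chain, Strogatz and Mirollo [SM] used (2.2) to show that $\kappa_c/\sqrt N$ has the Kolmogorov–Smirnov limit law. They also studied the possible shapes of frequency clusters in lattices. Ermentrout and Kopell [EK] proved that two frequency plateaus appear when a weak linear frequency gradient destroys locking. Clusters in random chains have been examined numerically and by renormalization [SSK, ZHH, KRCR].

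The closest rigorous result known to us is due to De Smet and Aeyels [DA]. They characterize clusters by inequalities of the type (2.3) when the interaction is *increasing and saturating*. In that setting the flow is order preserving and has no phase slips. We know of no earlier theorem that determines the clusters of the sine-coupled random chain.

## 3. Description of main results

In Sections 3.1 and 3.2, the $\nu_j$ are independent and identically distributed, with a bounded density, variance one and finite fourth moment.

### 3.1. Partial phase-locking

**Theorem 3.1.** *Fix $\beta>0$ and $\varepsilon>0$, and let $\kappa=\beta\sqrt N$. With probability tending to one as $N\to\infty$, the following hold for every $\Theta^0\in\mathcal U_\gamma$.*

1. *The bond $j$ is locked if and only if $\omega^*_{j+1}=\omega^*_j$. Otherwise $\theta_{j+1}-\theta_j$ grows linearly in time, with the sign of $\omega^*_{j+1}-\omega^*_j$.*
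2. *The mean frequencies satisfy*
$$
\max_j\ \limsup_{t\to\infty}\Big|\frac{\theta_j(t)}t-\omega_j^*\Big|\le\frac{\varepsilon}{\sqrt N}.
$$

*Moreover, the ratio of $N$ to the size of the smallest cluster is bounded in probability.*

Let $B$ be a standard Brownian bridge on $[0,1]$. Let $T_\beta$ minimize $\int_0^1(T')^2$ subject to $T(0)=T(1)=0$ and $|T-B|\le\beta$.

**Corollary 3.1.** *Let $\kappa=\beta\sqrt N$, choose $\Theta^0\in\mathcal U_\gamma$ as any measurable function of $\Omega$, and set $\hat\omega_j=\limsup_{t\to\infty}\theta_j(t)/t$. Then*
$$
y\mapsto\sqrt N\,(\hat\omega_{\lceil Ny\rceil}-\bar\nu)
$$
*converges in law in $L^2(0,1)$ to $T_\beta'$.*

**Remark 3.1.** By Brownian scaling, $T_\beta$ is a rescaled copy of the taut string in a tube of half-width one over an interval of length $\beta^{-2}$. The natural units are therefore $\kappa^2$ for cluster lengths and $1/\kappa$ for frequency gaps.

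### 3.2. Complete phase-locking

**Theorem 3.2.** *With probability tending to one as $N\to\infty$,*
$$
\kappa_{pc}(\Theta^0,\Omega,N)=\kappa_c(\Omega,N)=\max_j|S_j|\qquad\text{for every }\Theta^0\in\mathcal U_\gamma .
$$

### 3.3. A deterministic framework

Fix $H,L,\lambda>0$ and define
$$
\mathcal P^\pm=\big\{0\le p\le N:\ \pm(b_i-b_p)\ge-2L|i-p|/N\ \text{ for all }0\le i\le N\big\},\qquad \mathcal P=\mathcal P^+\cup\mathcal P^- .
$$
We impose three conditions on $b$.

- (F1) $|b_i-b_j|\le H(|i-j|/N)^{1/5}$ for all $i,j$.
- (F2) $|b_i-b_j|\le1-\sin\gamma+L|i-j|/N$ for all $i,j$.
- (F3) Any two entries of the list formed by $0$, $N$, the points of $\mathcal P^+$ and the points of $\mathcal P^-$ are at least $10\lambda N$ apart.

In particular, $\mathcal P^+$ and $\mathcal P^-$ are disjoint and $|\mathcal P|\le1/\lambda$.

**Theorem 3.3.** *For every $\varepsilon>0$ there is $N_0=N_0(\gamma,H,L,\lambda,\varepsilon)$ with the following property. If $N\ge N_0$, (F1)–(F3) hold and $\Theta^0\in\mathcal U_\gamma$, then:*

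1. *For every bond $j\notin\mathcal P$, we have $\Delta w_j=0$, and $\cos x_j(t)>0$ for all $t\ge0$.*
2. *For every $j$, $\ \limsup_{t\to\infty}|\theta_j(t)/t-\omega_j^*|\le\varepsilon\kappa/N$.*
3. *If $w_j\le b_j+1-\varepsilon$, then $x_j$ is bounded above. If $w_j\ge b_j-1+\varepsilon$, then $x_j$ is bounded below.*

## 4. Phase slips

In Sections 4 and 5 and in Appendix A, we assume the hypotheses of Theorem 3.3 and take $N$ large. Constants $C,c>0$ depend only on $\gamma,H,L,\lambda,\varepsilon$. We shift phases by multiples of $2\pi$ so that $|x_j(0)|\le\gamma$, and rescale time so that
$$
\dot x_j=\Delta u_j=\Delta b_j+\sin x_{j-1}+\sin x_{j+1}-2\sin x_j . \tag{4.1}
$$
We use the scales
$$
\eta=2HN^{-1/5},\qquad \tau=\eta^{-1/2},\qquad m=\lfloor N^{1/50}\rfloor,\qquad r=N^{1/100}.
$$
By (F1), $|\Delta b_j|\le\eta$.

**Definition 4.1.** A *forward slip* of bond $j$ is the first time at which $x_j$ reaches a level $\pi/2+2\pi n$, where $n\ge0$ is an integer. A *backward slip* is the first time at which it reaches a level $-\pi/2-2\pi n$.

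**Lemma 4.1.** *If $\Delta b_j\ge0$, then bond $j$ has no backward slips, and $x_j(t)\ge x_j(s)-2\pi$ for $s\le t$. The symmetric statement holds if $\Delta b_j\le0$. A bond with $n$ slips in $[s,t]$ satisfies $|x_j(t)-x_j(s)|\le3\pi+2\pi n$.*

*Proof.* If $\Delta b_j\ge0$, then $\dot x_j\ge-2(1+\sin x_j)$. By comparison, $x_j$ cannot reach any level in $-\pi/2+2\pi\mathbb Z$ from above. Consequently, after exactly $n$ slips we have $2\pi n-5\pi/2<x_j<2\pi n+\pi/2$. All assertions follow from these two facts and symmetry. ∎

The next lemma shows that a bond can slip only after a long block around it has been close to saturation.

**Lemma 4.2.** *Suppose that bond $j$ has a forward slip at time $t$. Then $t>\tau$, the bond has no slip in $[t-\tau,t)$, and $m<j<N-m$. Moreover, there is $s\in[t-\tau,t]$ such that*
$$
\sin x_i(s)\ge1-CN^{-1/25}\qquad\text{for all }|i-j|\le m. \tag{4.2}
$$
*The symmetric statement holds for backward slips.*

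We choose one such $s$ for each slip and call it the *marker* of that slip.

*Proof.* Put $\xi(h)=x_j(t)-x_j(t-h)\ge0$. By (4.1),
$$
\xi'\le\eta+2(1-\cos\xi)\le\eta+\xi^2 .
$$
Hence $\xi(h)\le\sqrt\eta\tan(\sqrt\eta\,h)\le2\sqrt\eta$ for $h\le\min(t,\tau)$. Since $|x_j(0)|\le\gamma$, this forces $t>\tau$. It also excludes another slip in $[t-\tau,t)$.

This argument applies to every slip of every bond. By Lemma 4.1, each $x_i$ therefore changes by at most $5\pi$ over $[t-\tau,t]$.

Let $d_i\ge0$ be the average of $1-\sin x_i$ over that interval. Then $d_j\le2\eta$, and averaging (4.1) gives $|\Delta d_i|\le\eta+5\pi/\tau\le C/\tau$. Summing twice,
$$
d_{j+n}+d_{j-n}\le Cn^2/\tau,\qquad 1\le n\le\min(j,N-j).
$$
Since $d_0=d_N=1$ and $m^2/\tau\to0$, we obtain $m<j<N-m$. Finally,
$$
\sum_{|i-j|\le m}d_i\le Cm^3/\tau\le CN^{-1/25}.
$$
Thus (4.2) holds at some time in the interval. ∎

## 5. Confinement of phase slips

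Let $T^*\in(0,\infty]$ be the first time at which a bond outside $\mathcal P^+$ slips forward, or a bond outside $\mathcal P^-$ slips backward. On $[0,T^*]$ we have
$$
|x_j|\le\pi/2\quad(j\notin\mathcal P),\qquad x_p(t)\ge x_p(s)-2\pi\quad(p\in\mathcal P^+,\ s\le t). \tag{5.1}
$$
The second statement follows from Lemma 4.1, because a bond of $\mathcal P^+$ with $\Delta b_p<0$ does not slip at all before $T^*$.

We prove Theorem 3.3 in four steps.

- Step A: We construct upper barriers for $u$.
- Step B: We measure the excess of $u$ over a barrier by an entropy. Only backward slips can replenish it.
- Step C: We iterate over levels to show that the excess stays small for all time.
- Step D: We deduce that $T^*=\infty$ and that $u$ approaches the taut string.

### 5.1. Step A (barriers)

Define
$$
U^L_j=1+\min_{0\le i\le N}\big(b_i+L|i-j|/N\big).
$$
This function is $(L/N)$-Lipschitz, and (F2) gives
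$$
b+\sin\gamma\le U^L\le U^{2L}\le b+1 .
$$
If $U_j^L<b_j+1$, the minimum is attained at some $i\neq j$. Then $U^L$ is touched from above at $j$ by a function that is affine on $\{j-1,j,j+1\}$, so $\Delta U_j^L\le0$. The same holds for $U^{2L}$.

We have $U^{2L}_j=b_j+1$ exactly when $j\in\mathcal P^+$. By the triangle inequality, every minimizing index in the definition of $U_j^{2L}$ belongs to $\mathcal P^+$. Thus $U_j^{2L}\ge U_j^L+L\operatorname{dist}(j,\mathcal P^+)/N$, and (F3) yields
$$
U_j^L+5L\lambda\le U_j^{2L}\le b_j+1\qquad\text{if }\operatorname{dist}(j,\mathcal P^-)\le5\lambda N. \tag{5.2}
$$

Call $W=(W_0,\dots,W_N)$ a *barrier* if it has these properties:

- It is $(L/N)$-Lipschitz, with $W_0,W_N\ge0$.
- It satisfies $b-1\le W\le U^L$.
- $\Delta W_j\le0$ at every interior $j$ with $W_j<b_j+1$.

**Lemma 5.1.** *Both $U^L$ and $w$ are barriers. All knots of $w$ lie in $\mathcal P$.*

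*Proof.* We have just checked this for $U^L$. On the set where $w>U^L$, we have $w>b-1$ and $U^L<b+1$. By (2.3), $w-U^L$ is convex there. Since $w\le U^L$ at $0$ and $N$, this set is empty.

If $\Delta w_p>0$, then $b_p+1=w_p\le U_p^L\le U_p^{2L}\le b_p+1$. Hence $p\in\mathcal P^+$, and $w$ touches $U^L$ from below at $p$. As $w$ is convex at $p$, both adjacent slopes lie in $[-L/N,L/N]$. Knots with $\Delta w_p<0$ are symmetric. If there are no knots, then $w\equiv0$. So $w$ is $(L/N)$-Lipschitz, and the remaining properties follow from (2.3). ∎

### 5.2. Step B (entropy inequalities)

Fix a barrier $W$ and $0<\varepsilon\le L\lambda$. Let $K=600$ and $\delta=\varepsilon/(K+4)$. For $0\le k\le K+1$, set
$$
W_j^k=W_j+(k+1)\delta+\delta\frac jN\Big(1-\frac jN\Big),\qquad f_j^k=(u_j-W_j^k)_+,
$$
$$
F_j^k=\int_{-\pi/2}^{x_j}(b_j+\sin y-W_j^k)_+\,dy .
$$
Then $0\le f^k\le2$, $f_0^k=f_N^k=0$ and $\dot F_j^k=f_j^k\Delta u_j$. Since $W^k>b-1$,
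$$
\tfrac12(f_j^k)^2\le F_j^k\le\pi f_j^k\qquad\text{whenever }|x_j|\le\pi/2. \tag{5.3}
$$

If $f_j^k>0$, then $W_j<b_j+1$, so $\Delta W_j^k\le-2\delta/N^2$. Therefore
$$
\Delta u_j\le\Delta f_j^k-2\delta N^{-2}\qquad\text{whenever }f_j^k>0. \tag{5.4}
$$
Extend $f^k$ by zero. For a weight $\phi\ge0$, summation by parts gives
$$
\frac d{dt}\sum_j\phi_jF_j^k\le-\sum_j\frac{\phi_j+\phi_{j+1}}2(f^k_{j+1}-f^k_j)^2-\frac{2\delta}{N^2}\sum_j\phi_jf_j^k+\frac12\sum_j(\Delta\phi_j)(f_j^k)^2 . \tag{5.5}
$$

We now cut out small neighborhoods of the bonds that can slip backward. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
$$
r_k=10^kr,\qquad \chi^{p,k}_j=\chi(|j-p|/r_k),\qquad \phi^k=1-\sum_{p\in\mathcal P^-}\chi^{p,k}.
$$
Define the entropy, its dissipation, and the flux out of the neighborhood of $p$ by
$$
\Lambda_k=\sum_{j\notin\mathcal P}\phi_j^kF_j^k,\qquad \mathcal D_k=\sum_j\frac{\phi^k_j+\phi^k_{j+1}}2(f^k_{j+1}-f^k_j)^2,\qquad \Phi_{p,k}=-\frac12\sum_j(\Delta\chi_j^{p,k})(f_j^k)^2 .
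$$

By (5.1), $F_p^k(s)-F_p^k(t)\le C$ for $p\in\mathcal P^+$ and $s\le t\le T^*$. Put $\mu=2\delta/(\pi N^2)$. Then (5.3) and (5.5) with $\phi=\phi^k$ give
$$
\Lambda_k(t)-\Lambda_k(s)+\int_s^t(\mu\Lambda_k+\mathcal D_k)\le C+\sum_{p\in\mathcal P^-}\int_s^t\Phi_{p,k}. \tag{5.6}
$$

Next take $\phi=\chi^{p,k}$ in (5.5). This gives
$$
\int_s^t\Phi_{p,k}\le\sum_j\chi^{p,k}_j\big(F^k_j(s)-F^k_j(t)\big).
$$
Suppose that $p$ has at most two slips in $[s,t]\subset[0,T^*]$. By Lemma 4.1, the term $j=p$ is at most $C$. If $s$ is the marker of a backward slip of $p$, then $f_j^k(s)=0$ for $|j-p|\le m$, and all other terms are nonpositive. Hence
$$
\int_s^t\Phi_{p,k}\le Cr\ \text{ in general},\qquad \int_s^t\Phi_{p,k}\le C\ \text{ if $s$ is such a marker}. \tag{5.7}
$$

The key estimate is that the flux at one level is much smaller than the dissipation at the level below.

**Lemma 5.2.** *Let $p\in\mathcal P^-$, and let $s$ be the marker of a backward slip of $p$. Suppose that $s\le t\le\min(s+N^2,T^*)$ and that $p$ has at most two slips in $[s,t]$. Then, for $0\le k<K$,*
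$$
\int_s^t\Phi_{p,k+1}\le Cr^{-1/2}\int_s^t\mathcal D_k .
$$

The proof is given in Appendix A.

### 5.3. Step C (iteration over levels)

**Proposition 5.1.** *Let $W$ be a barrier and $0<\varepsilon\le L\lambda$. Put $n(t)=\#\{j:u_j(t)>W_j+\varepsilon\}$.*

1. *Suppose that $u(0)\le W$. Then $n(t)\le Cr$ on $[0,T^*]$. Moreover, $u_q\le W_q+\varepsilon$ on $[0,T^*]$ at each point $q=p\pm\lfloor3\lambda N\rfloor$ with $p\in\mathcal P^-$.*
2. *If $T^*=\infty$, then $n(t)\le Cr$ for all sufficiently large $t$.*

*Proof.* For integers $\ell\ge0$, let
$$
I_\ell=[\ell N^2,(\ell+1)N^2]\cap[0,T^*],\qquad e_k(\ell)=\sup_{I_\ell}\Lambda_k+\int_{I_\ell}\mathcal D_k .
$$
Given $s\le t$ in $I_\ell$ and $p\in\mathcal P^-$, divide $[s,t]$ at the markers of the backward slips of $p$. By Lemma 4.2, each piece contains at most two slips of $p$. Apply (5.7) to the first piece and Lemma 5.2 to the others. Then (5.6) becomes
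$$
\Lambda_{k+1}(t)-\Lambda_{k+1}(s)+\int_s^t(\mu\Lambda_{k+1}+\mathcal D_{k+1})\le A_\ell:=Cr+Cr^{-1/2}e_k(\ell).
$$

In particular,
$$
e_{k+1}(\ell)\le2\Lambda_{k+1}(\ell N^2)+2A_\ell .
$$
If $I_\ell$ has full length, then $\Lambda_{k+1}(s)\ge\Lambda_{k+1}((\ell+1)N^2)-A_\ell$ for every $s\in I_\ell$. Inserting this in the integral gives
$$
\Lambda_{k+1}\big((\ell+1)N^2\big)\le(1+\mu N^2)^{-1}\Lambda_{k+1}(\ell N^2)+A_\ell .
$$
Here $\mu N^2$ is a positive constant.

In case (1), let $\bar e_k=\sup_\ell e_k(\ell)$, and note that $\Lambda_k(0)=0$. In case (2), let $\bar e_k=\limsup_\ell e_k(\ell)$. In both cases,
$$
\bar e_{k+1}\le Cr+Cr^{-1/2}\bar e_k,\qquad \bar e_0\le CN^3 .
$$
Since $r^{K/2}=N^3$, we obtain $\bar e_K\le Cr$.

Only $Cr$ indices lie in $\mathcal P$ or have $\phi_j^K\ne1$. By (5.3), it follows that
$$
\#\{j:f_j^K\ge\delta/2\}\le Cr. \tag{5.8}
$$
This holds on $[0,T^*]$ in case (1), and for large times in case (2). It proves both bounds on $n(t)$.

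It remains to prove the pointwise bound in (1). Let $\psi_j=\chi(2|j-q|/(\lambda N))$ and $Y=\sum_j\psi_jF_j^{K+1}$. The support of $\psi$ avoids $\mathcal P$, so (5.3) and (5.5) give
$$
\dot Y\le-\mu Y+CN^{-2}\,\#\{j:\ |j-q|\le\lambda N+1,\ f_j^K>\delta\}.
$$
If the last set is nonempty, (5.8) provides an index within distance $Cr$ of it at which $f^K<\delta/2$. The Cauchy–Schwarz inequality then gives $\mathcal D_K\ge c/r$. Thus, at all times,
$$
\dot Y\le-\mu Y+Cr^2N^{-2}\mathcal D_K .
$$
Since $Y(0)=0$ and $\int_{I_\ell}\mathcal D_K\le Cr$ for every $\ell$, we get $Y\le Cr^3N^{-2}$. By (5.3), $f_q^{K+1}\le\delta$ for large $N$. Hence $u_q\le W_q+\varepsilon$. ∎

### 5.4. Step D (proof of Theorem 3.3)

**(1)** By Lemma 5.1, it suffices to show that $T^*=\infty$. Suppose not. By symmetry, we may assume that a bond $j\notin\mathcal P^+$ slips forward at time $T^*$. Since $u(0)\le b+\sin\gamma\le U^L$, Proposition 5.1(1) applies with $W=U^L$ and $\varepsilon=L\lambda$.

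*Case A: $\operatorname{dist}(j,\mathcal P^-)\le3\lambda N$.* At the marker of this slip, (4.2) and (5.2) give $u_i>U_i^L+L\lambda$ for all $|i-j|\le m$. Hence $2m+1\le Cr$, which is false for large $N$.

*Case B: $\operatorname{dist}(j,\mathcal P^-)>3\lambda N$.* Then $j$ lies in an interval $J$ that is disjoint from $\mathcal P^-$ and whose endpoints are among $0$, $N$ and the points $q$. Put $g=u-U^{2L}$.

On $[0,T^*]$, we have $g\le0$ at the endpoints of $J$, by Proposition 5.1 and (5.2). We also have $g\le0$ on $\mathcal P^+$, where $U^{2L}=b+1$. At every other $i\in J$, we have $\cos x_i\ge0$ and $\Delta U_i^{2L}\le0$, so
$$
\dot g_i=\cos x_i\,\Delta u_i\le\cos x_i\,\Delta g_i .
$$
Since $g(0)\le0$, the maximum principle gives $g\le0$ on $J$. At time $T^*$ this reads $b_j+1\le U_j^{2L}$. Hence $j\in\mathcal P^+$, a contradiction.

**(2)** Let $0<\varepsilon'\le L\lambda$. Apply Proposition 5.1(2) to $W=w$, together with its symmetric version. For all large $t$, we obtain $|u_j-w_j|\le\varepsilon'$ for all but $Cr$ indices.

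Let $z$ be a limit point of $t^{-1}\int_0^tu-w$ as $t\to\infty$. Then $\sum_j|z_j|\le2\varepsilon'N$ for large $N$. For $j\notin\mathcal P$, the function $x_j$ is bounded and $\Delta w_j=0$, so $\Delta z_j=0$.

Thus $z$ is affine between consecutive points of $\mathcal P\cup\{0,N\}$, and these are at least $10\lambda N$ apart. It follows that
$$
|z_j-z_{j-1}|\le C_0\,\varepsilon'/(\lambda^2N)
$$
with an absolute constant $C_0$. By (2.1), the limit points of $\theta_j(t)/t-\omega_j^*$ in the original time are the numbers $\kappa(z_j-z_{j-1})$. Choosing $\varepsilon'$ small proves (2).

**(3)** Suppose that $w_j\le b_j+1-\varepsilon$. By (F1) and Lemma 5.1, $w_i\le b_i+1-2\varepsilon/3$ for $|i-j|\le m$. At the marker of any forward slip of $j$, we then have $u_i>w_i+\varepsilon/2$ at $2m+1$ indices. Proposition 5.1(2) excludes this for large times. So $j$ has finitely many forward slips, and $x_j$ is bounded above. The other statement follows by symmetry. ∎

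## 6. Random frequencies

Let $Z_j=\sum_{i\le j}(\nu_i-\mathbb E\nu_1)$, so that $S_j=Z_j-jZ_N/N$. Besides Donsker's theorem, we use two standard facts.

- By Kolmogorov's criterion and the fourth moment assumption, the $\frac15$-Hölder norms of the linear interpolations of $j/N\mapsto Z_j/\sqrt N$ are bounded in probability.
- Since $\nu_1$ has a bounded density and finite variance, the local limit theorem bounds the density of $Z_n$ by $Cn^{-1/2}$.

### 6.1. Verification of the framework

**Lemma 6.1.** *Let $0<\beta_0\le\beta_1$ and $\zeta>0$. There are $H,L,\lambda>0$ such that the following hold for large $N$.*

1. *With probability at least $1-\zeta$, conditions (F1)–(F3) hold for all $\kappa\in[\beta_0\sqrt N,\beta_1\sqrt N]$.*
2. *Fix $\beta\in[\beta_0,\beta_1]$ and let $\kappa=\beta\sqrt N$. There is $\varepsilon>0$, independent of $N$, such that with probability at least $1-2\zeta$, (F1)–(F3) hold and every $p\in\mathcal P$ satisfies*
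$$
|w_p-b_p|\le1-\varepsilon\qquad\text{or}\qquad|\Delta w_p|\ge\varepsilon/N. \tag{6.1}
$$

*Proof.* Choose $H_0$ so that the event
$$
E=\big\{|Z_i-Z_j|\le H_0\sqrt N(|i-j|/N)^{1/5}\text{ for all }i,j\big\}
$$
has probability at least $1-\zeta/2$. On $E$, (F1) holds with $H=2H_0/\beta_0$. Then (F2) holds for a sufficiently large $L$.

Put $A=2L\beta_1+H_0$ and $a=A/\sqrt N$. Call $j$ *low* if $Z_i\ge Z_j-a|i-j|$ for all $0\le i\le N$. Call it *high* if it is low for $-Z$. On $E$, the points of $\mathcal P^+$ are low and those of $\mathcal P^-$ are high, for every $\kappa$ in the stated range.

*A persistence bound.* For $0\le n\le N$,
$$
\pi_n:=\mathbb P(Z_i\ge-ai\text{ for all }i\le n)\le C(n+1)^{-1/2}. \tag{6.2}
$$
Indeed, reversing the increments shows that $\pi_n$ is the probability that the walk $Z_i+ai$ is at its running maximum at time $n$. At each such time, the next step raises the maximum by at least $c$ in expectation. Since $\pi_n$ is nonincreasing,
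$$
c(n+1)\pi_n\le\mathbb E\max_{i\le n+1}(Z_i+ai)\le C\sqrt{n+1}.
$$
The same bound holds for $-Z$.

*(1)* Write $\ell=10\lambda$. By (6.2), the expected number of low or high points within $\ell N$ of an endpoint is at most $C\sqrt\ell$, for large $N$.

Suppose that $j$ and $j+n$ are both low. Apply (6.2) to the left of $j$, to the right of $j+n$, and to the two outer thirds of $[j,j+n]$. We must also have $|Z_{j+n}-Z_j|\le an$. By the density bound for the middle third, this has conditional probability at most $Ca\sqrt n$. The expected number of such pairs with $n\le\ell N$ is therefore at most
$$
C\sum_{1\le n\le\ell N}\frac{a}{\sqrt n}\sum_{j=0}^{N-n}\frac1{\sqrt{(j+1)(N-j-n+1)}}\le C\sqrt\ell .
$$
The same holds for pairs of high points.

Finally, suppose that a low point $j$ and a high point lie within distance $\ell N$. Let $\sigma>0$ be small. On $E$, the oscillation of $Z/\sqrt N$ on $\{|i-j|\le\sigma N\}$ is at most
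$$
H_0\ell^{1/5}+A(2\sigma+\ell)\le3A\sigma,
$$
provided that $\ell$ is small in terms of $\sigma$. Hence three consecutive increments of $Z$ along the grid of mesh $\lfloor\sigma N/4\rfloor$ are all at most $3A\sigma\sqrt N$ in modulus. By the density bound, this has probability at most $C\sigma^{-1}\sigma^{3/2}$. Choosing $\sigma$ small and then $\lambda$ small proves (1).

*(2)* Suppose that $E$ and (F3) hold, and that (6.1) fails at $p$. Let $p'<p<p''$ be the nearest knots of $w$, or endpoints, on either side. By Lemma 5.1, these three points are at least $10\lambda N$ apart, and each is low, high or an endpoint. By (2.3), for some $s',s,s''\in\{0,\pm1\}$,
$$
\left|\frac{Z_{p''}-Z_p+\kappa(s''-s)}{p''-p}-\frac{Z_p-Z_{p'}+\kappa(s-s')}{p-p'}\right|\le\frac{C\varepsilon}{\sqrt N}. \tag{6.3}
$$

Fix the three points and the signs. For each point that is not an endpoint, keep only the low or high condition within distance $\lambda N$. These conditions are independent, and each has probability at most $C/N$ by (6.2).

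None of them involves the increments in $(p+\lambda N,p+2\lambda N]$. By the density bound for the sum of these increments, (6.3) has conditional probability at most $C\varepsilon$. Summing over points and signs gives a total probability of at most $C\varepsilon$. This proves (2). ∎

### 6.2. Proofs of Theorem 3.1 and Corollary 3.1

Fix $\zeta>0$ and work on the event in Lemma 6.1(2), with its constant $\varepsilon$. Apply Theorem 3.3 with an accuracy $\varepsilon'\le\varepsilon/3$, which we may take as small as we wish. Theorem 3.3(2) gives assertion (2) of Theorem 3.1.

For assertion (1), there are three cases.

- If $j\notin\mathcal P$, the bond is locked and $\omega_{j+1}^*=\omega_j^*$, by Theorem 3.3(1).
- If $j\in\mathcal P$ and $|w_j-b_j|\le1-\varepsilon$, the same holds by Theorem 3.3(3) and (2.3).
- Otherwise, (6.1) gives $|\omega_{j+1}^*-\omega_j^*|\ge\varepsilon\kappa/N$. By Theorem 3.3(2), $x_j$ grows linearly with the sign of this difference.

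Each cluster has at least $10\lambda N$ members, by (F3). Since $\zeta$ is arbitrary, Theorem 3.1 follows.

For the corollary, it now suffices to treat $\omega^*$. Let $B^N$ and $T^N$ be the linear interpolations of $j/N\mapsto S_j/\sqrt N$ and $j/N\mapsto\beta w_j$. By Section 2.2, $T^N$ solves the problem defining $T_\beta$, with $B^N$ in place of $B$. Moreover,
$$
(T^N)'(y)=\sqrt N\,(\omega^*_{\lceil Ny\rceil}-\bar\nu).
$$
By Donsker's theorem, it remains to check that $B^N\to B$ uniformly implies $T^N\to T_\beta$ in $H_0^1(0,1)$.

Choose a smooth $T_0$, vanishing at $0$ and $1$, with $|T_0-B|\le\beta/2$. For $0<s<1$, the function $(1-s)T_\beta+sT_0$ is admissible for $B^N$ when $N$ is large. Hence $\limsup\|(T^N)'\|_2\le\|T_\beta'\|_2$. Every weak limit of $T^N$ is admissible for $B$. Uniqueness of the minimizer then gives weak convergence, and convergence of the norms makes it strong. ∎

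### 6.3. Proof of Theorem 3.2

Fix $\zeta>0$. The maximum and minimum of a Brownian bridge have a joint density. By Donsker's theorem, there are $\beta_0,\beta_1,\varepsilon>0$ such that, for large $N$ and with probability at least $1-\zeta$,
$$
\beta_0\sqrt N\le\kappa_c\le\tfrac13(1-\sin\gamma)\beta_1\sqrt N,\qquad|\max S+\min S|\ge\varepsilon\kappa_c .
$$
We work on the intersection of this event with the event in Lemma 6.1(1). Let $\kappa>\kappa_c$ and $\Theta^0\in\mathcal U_\gamma$. We first show that $x(t)$ is bounded.

*Case A: $\kappa\ge\beta_1\sqrt N$.* Until the first slip, the maximum principle gives $|u_j|\le\sin\gamma+\max|b|$. At a slip we would have $|u_j|\ge1-\max|b|$. This is impossible, since $\max|b|\le(1-\sin\gamma)/3$. So no bond slips.

*Case B: $\kappa<\beta_1\sqrt N$.* Here $w\equiv0$ and $\max|b|<1$. By symmetry, we may assume $\max b\le1-\varepsilon$. Theorem 3.3(3) then shows that all $x_j$ are bounded below. Furthermore,
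$$
\frac d{dt}\sum_j\int_0^{x_j}(b_j+\sin y)_+\,dy=\kappa\sum_j(u_j)_+\Delta u_j\le0 .
$$
Since $b_j>-1$, each integral tends to $+\infty$ as $x_j\to+\infty$. Hence all $x_j$ are also bounded above.

In both cases,
$$
\frac d{dt}\sum_{j=1}^{N-1}(b_jx_j-\cos x_j)=-\kappa\sum_{j=1}^N(u_j-u_{j-1})^2 .
$$
By LaSalle's principle, the limit set of $x(t)$ is a connected subset of the discrete set $\{u=0\}$. Thus $x(t)$ converges, and $\kappa_{pc}\le\kappa_c$. Together with (2.2), this proves the theorem. ∎

## 7. Conclusion

For the random Kuramoto chain on its critical scale, we have determined the passage from partial to complete phase-locking. The clusters and their frequencies are given by the convex problem (1.2). They do not depend on the initial state in $\mathcal U_\gamma$, up to an error $o(N^{-1/2})$ in the frequencies. Complete locking occurs at every coupling above the threshold for the existence of a locked state.

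The results have three limits. They concern the chain and make no claim about the all-to-all conjectures in [HR]. They require $\Theta^0\in\mathcal U_\gamma$, so independent uniform initial phases are not covered. Theorem 3.1 also assumes $\kappa\asymp\sqrt N$. At fixed $\kappa$ in an infinite chain, rare regions may contain many adjacent slipping bonds, and our confinement argument does not apply to them.

## Appendix A. Proof of Lemma 5.2

Write $D=\int_s^t\mathcal D_k$. If $D\ge r^{1/2}$, the lemma follows from (5.7). We therefore assume $D<r^{1/2}$. Put $R=r_{k+1}$ and $f=f^k$. We claim that, for every $t_1\in[s,t]$,
$$
\#\{j:\ R/2\le|j-p|\le3R,\ f_j(t_1)\ge\delta/2\}\le Cr^{3/4}. \tag{A.1}
$$
We treat $j>p$. The other side is identical.

**Step 1 (a moving average).** The time $t_1$ may be long after the marker $s$. We therefore average over a window that first grows and then shrinks at the diffusive rate. For $t'\in[s,t_1]$, set
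$$
\rho(t')^2=R^2+\lambda^2\min(t'-s,\ t_1-t').
$$
Then $R\le\rho\le\lambda N$ and $|\dot\rho|\le C/\rho$. Also,
$$
\int_s^{t_1}\rho^{-3}\,dt'\le\frac Cr,\qquad\int_s^{t_1}\rho^{-2}(\rho/N)^{1/5}\,dt'\le C. \tag{A.2}
$$

Fix a smooth $\psi\ge0$, supported in $[1/4,4]$ and equal to $1$ on $[1/2,3]$. Define
$$
\alpha_j=\frac{\psi((j-p)/\rho)}{\sum_i\psi((i-p)/\rho)} .
$$
These weights satisfy
$$
\alpha_j\le C\rho^{-1},\qquad|\alpha_{j+1}-\alpha_j|\le C\rho^{-2},\qquad|\dot\alpha_j|\le C\rho^{-3},\qquad\sum_j\dot\alpha_j=0 .
$$
They are supported in $J=[p+\rho/4,\,p+4\rho]$. On $J$ and at its two neighboring sites, we have $\phi^k=1$ and $|x_j|\le\pi/2$.

Let $h(\sigma)=\min(\sigma,\delta/2-\sigma)_+$ and $a_j=W_j^k-b_j$. By (5.2), $-1+\delta\le a_j\le1-4L\lambda$ on $J$. Define
$$
Q_j=\int_{-\pi/2}^{x_j}h(\sin y-a_j)\,dy=q(f_j,a_j),\qquad q(f,a)=\int_0^f\frac{h(\sigma)\,d\sigma}{\sqrt{1-(a+\sigma)^2}},
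$$
and set $M=\sum_j\alpha_jQ_j$.

The square root is bounded away from zero on the support of $h$. Hence
$$
|\partial_fq|\le C,\qquad |\partial_aq|\le Cq,\qquad q\ge c\ \text{ if }f\ge\delta/2 .
$$
Since $s$ is a marker and $4R\le m$, we have $M(s)=0$.

**Step 2 (growth of the average).** By (5.4), $\dot Q_j=h(f_j)\Delta u_j\le h(f_j)\Delta f_j$. Summation by parts and the Cauchy–Schwarz inequality give
$$
\sum_j\alpha_j\dot Q_j\le C\rho^{-1}\mathcal D_k+C\rho^{-3/2}\mathcal D_k^{1/2}.
$$

The oscillation of $f$ on $J$ is at most $C(\rho\mathcal D_k)^{1/2}$. The oscillation of $a$ is at most $C(\rho/N)^{1/5}$, by (F1) and the Lipschitz bound on $W$. Comparing each $Q_j$ with $\min_JQ\le M$, we find
$$
\operatorname{osc}_JQ\le C(\rho\mathcal D_k)^{1/2}+C(\rho/N)^{1/5}M .
$$
Since $\sum_j\dot\alpha_j=0$, we have $\sum_j\dot\alpha_jQ_j\le C\rho^{-2}\operatorname{osc}_JQ$. Altogether,
$$
\dot M\le C\rho^{-1}\mathcal D_k+C\rho^{-3/2}\mathcal D_k^{1/2}+C\rho^{-2}(\rho/N)^{1/5}M .
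$$
Gronwall's inequality, (A.2) and the Cauchy–Schwarz inequality yield
$$
M(t_1)\le C\big(D/r+\sqrt{D/r}\big)\le Cr^{-1/4}.
$$
At time $t_1$ we have $\rho=R$. Each index $j>p$ counted in (A.1) contributes at least $c/r$ to $M(t_1)$. This proves (A.1).

**Step 3 (the flux).** The function $\Delta\chi^{p,k+1}$ is $O(r^{-2})$ and is supported in $R-1\le|j-p|\le2R+1$. Moreover, $f_j^{k+1}>0$ only if $f_j>\delta$. If this annulus contains no such index, then $\Phi_{p,k+1}=0$.

Otherwise, (A.1) has two consequences. First,
$$
\Phi_{p,k+1}\le Cr^{-2}r^{3/4}.
$$
Second, $f$ falls from above $\delta$ to below $\delta/2$ within distance $Cr^{3/4}$, in a region where $\phi^k=1$. Hence $\mathcal D_k\ge cr^{-3/4}$.

In both cases, $\Phi_{p,k+1}\le Cr^{-1/2}\mathcal D_k$. Integrating over $[s,t]$ proves the lemma. ∎
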